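\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\parskip=\medskipamount

\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Notation}[Defn]{Notation}
\newtheorem{Remark}{Remark}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\NC}{NC}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{\alph{enumi}}

\title{Two-state free Brownian motions via the free Brownian bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anshelevich proved that in a von Neumann algebra with a faithful normal state $\phi$ and a normal state $\psi$, two-state free Brownian motions are classified by one real parameter $\alpha$, and exist on $[0,T]$ exactly when $\alpha^2 T \leq 1$. We give a short proof. The bound on $T$ follows from two mixed moments. For existence, we reweight an ordinary free Brownian motion with drift by a function of its endpoint; splitting off the bridge leaves only an identity in one variable to check. A separate argument shows that $C^\ast$-algebras with faithful $\phi$ give no further examples, which was left open in the original article.
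\end{abstract}

\maketitle

\section{Introduction}

In Voiculescu's free probability, the role of the Wiener process is played by the free Brownian motion, whose increments are free and semicircular. It is defined for all time, in a von Neumann algebra with a faithful trace \cite{VDN}. Bo\.zejko, Leinert, and Speicher \cite{BLS} developed a version of freeness for algebras with two states $\phi$ and $\psi$, known as conditional or two-state freeness. Here the Gaussian condition only prescribes $\phi$ in terms of $\psi$, and so algebraically there is an infinite-dimensional family of Brownian motions.

Anshelevich \cite{An11} discovered that very few of them live in a von Neumann algebra on which both states are normal and $\phi$ is faithful. Under $\psi$, such a process must be a free Brownian motion with a constant drift $\alpha$, and it exists up to time $1/\alpha^2$ and no longer. This is Theorem~\ref{Thm:Main} below. These processes were studied further in \cite{An13,An15}, but the only proof of the theorem we know of is the original one. Following Ricard \cite{Ri}, it starts with modified field operators on a Fock space, with $\phi$ the vacuum state. Independence is verified using two families of orthogonal polynomials, and faithfulness by comparing two GNS representations. For the time bound, one computes an eigenspace in the Fock space, and then identifies an arbitrary realization with this model.

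Our proof needs none of these steps. We obtain the time bound directly from the axioms. Let $A \geq 0$ be a function of the process at time $t$, with $\psi[A^2] = 0$, and let $Z$ be a later increment. Then $\phi[Z A^2 Z] = 0$, so $AZ = 0$, so $\phi[A] \phi[Z^2] = \phi[A Z^2] = 0$. This excludes the atom which the $\phi$-distribution acquires after time $1/\alpha^2$. For existence, we start with a free Brownian motion $X(t)$ with drift $\alpha$ under a trace $\psi$, and set
\[
\phi[A] = \psi\bigl[(1 + \alpha X(T))^{-1} A\bigr].
\]
Such a state is automatically faithful and normal. Since the density is free from the bridge $X(t) - \frac{t}{T} X(T)$, the only cumulants to be computed are those of the single variable $X(T)$.

Several ingredients come from earlier work. The use of variations in Proposition~\ref{Prop:Semicircular}, the operator $C = 1 + \alpha X(T)$ with the relation $\psi[A] = \phi[AC]$, and the role of the atom are all from \cite{An11}. For $t$-Gaussian algebras, Ricard \cite{Ri} remarked that one can also go from the trace to the vacuum state. F\'evrier, Nica, and Szpojankowski \cite[Section~8]{FNS} observed that two free variables become two-state free when the trace is reweighted by a function of one of them; see also \cite{CLS}. Our construction consists in applying their observation to the endpoint and the bridge, by analogy with the classical Cameron--Martin formula for a constant drift. Whatever we need from these papers is proved below.

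Section~\ref{Section:Prelim} contains the background and the one-variable computation. In Section~\ref{Section:Uniqueness} we state the theorem and prove the restrictions on the process, and in Section~\ref{Section:Existence} we construct the process and finish the proof. Section~\ref{Section:Cstar} is a complement, not used for the main theorem. There we remove the normality assumptions, which answers the question in the last remark of \cite{An11}.

\section{Preliminaries}
\label{Section:Prelim}

\subsection{Partitions.}

We write $\NC(n)$ for the set of non-crossing partitions of $\set{1, \ldots, n}$, and $\abs{\pi}$ for the number of blocks of $\pi$. A block is \emph{inner} if it lies between two elements of a single other block, and \emph{outer} otherwise.

\subsection{Two-state free probability.}

Let $\phi, \psi$ be states on a unital $\ast$-algebra $\mc{A}$. Unital subalgebras $\mc{A}_i$ are \emph{two-state free} if
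\begin{equation}
\label{Independence}
\psi[a_1 \cdots a_n] = 0, \qquad \phi[a_1 \cdots a_n] = \phi[a_1] \cdots \phi[a_n]
\end{equation}
whenever $a_j \in \mc{A}_{i(j)}$, $i(j) \neq i(j+1)$, and all $\psi[a_j] = 0$. The first condition alone is freeness. Elements are called free, or two-state free, if the algebras they generate are. By approximating one factor at a time, both properties pass to norm closures in a $C^\ast$-algebra, and to weak$^\ast$ closures if the states are normal.

The multilinear cumulant functionals $R^\psi$ and $R^{\phi,\psi}$ are determined recursively by
\begin{equation}
\label{Cumulants}
\begin{split}
\psi[a_1 \cdots a_n] & = \sum_{\pi \in \NC(n)} \ \prod_{V \in \pi} R^\psi(a_V), \\
\phi[a_1 \cdots a_n] & = \sum_{\pi \in \NC(n)} \ \prod_{V \text{ outer}} R^{\phi,\psi}(a_V) \prod_{V \text{ inner}} R^\psi(a_V),
\end{split}
\end{equation}
where $a_V = (a_j)_{j \in V}$. They coincide on any subalgebra on which $\phi = \psi$. For either one, $R_n(X)$ is its value on $n$ copies of $X$, and $R_X(z) = \sum_{n \geq 1} R_n(X) z^n$.

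\begin{Thm*}[Theorem~3.1 of \cite{BLS}]
Subalgebras $\mc{A}_i$ are free if and only if $R^\psi$ vanishes on all mixed tuples, that is, tuples of elements of the $\mc{A}_i$ involving at least two indices $i$. They are two-state free if and only if both $R^\psi$ and $R^{\phi,\psi}$ do.
\end{Thm*}

It is enough to test this on generators: if their mixed cumulants vanish, they have the same cumulants, and so the same moments, as their copies in the two-state free product of the $\mc{A}_i$. For two-state free $a$ and $b$, the theorem and \eqref{Cumulants} give
\begin{gather}
\label{Product}
\phi[ab] = \phi[a] \phi[b], \qquad \psi[ab] = \psi[a] \psi[b], \\
\label{Sandwich}
\phi[bab] = \phi[b^2] \psi[a] \quad \text{if } \phi[b] = 0.
\end{gather}

\subsection{Semicircular variables.}

The semicircular distribution with mean $m$ and variance $t$ has density $\frac{1}{2 \pi t} \sqrt{(4t - (x-m)^2)_+}$, and corresponds to $R^\psi_X(z) = mz + tz^2$. We take for granted the existence of the ordinary free Brownian motion \cite[Section~2.6]{VDN}: there is a von Neumann algebra with a faithful normal tracial state $\psi$, generated by self-adjoint elements $S(t)$, $0 \leq t \leq T$, whose only non-zero joint free cumulants are $R^\psi(S(s), S(t)) = \min(s,t)$.

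The next lemma is a form of the familiar description of the free Poisson law; compare \cite{An11}.

\begin{Lemma}
\label{Lemma:One-variable}
Let $X$ be a self-adjoint element of a $C^\ast$-algebra, with distributions $\mu$ under $\phi$ and $\nu$ under $\psi$. Suppose that $\nu$ is semicircular with mean $\alpha t$ and variance $t > 0$.
\begin{enumerate}
\item
$R^{\phi,\psi}_X(z) = t z^2$ if and only if $(1 + \alpha x) \,d\mu(x) = d\nu(x)$.
\item
The function $1 + \alpha x$ is strictly positive $\nu$-almost everywhere, and on the whole support of $\nu$ if $\alpha^2 t \neq 1$. Moreover,
\[
\int \frac{d\nu(x)}{1 + \alpha x} = \frac{1}{\max(1, \alpha^2 t)}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Consider non-crossing partitions of $\set{1, \ldots, n}$ into singletons and pairs, weighted by a factor $\alpha t$ for each singleton and $t$ for each pair. Their total weight is $\psi[X^n]$. Let $w_n$ be the total weight of those with no outer singleton, with $w_0 = 1$. By \eqref{Cumulants}, the condition $R^{\phi,\psi}_X(z) = tz^2$ says that $\phi[X^n] = w_n$ for all $n$.

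If a partition has outer singletons, pair the leftmost one with a new point $n+1$. This is a bijection onto the partitions counted by $w_{n+1}$, whose inverse deletes $n+1$. It replaces one factor $\alpha t$ by $t$, so
\[
\psi[X^n] = w_n + \alpha w_{n+1}, \qquad n \geq 0.
\]
Whether or not $\alpha = 0$, these equations and $w_0 = 1$ determine the sequence $(w_n)$. The moments of $\mu$ satisfy them exactly when the compactly supported measures $(1 + \alpha x) \,d\mu$ and $d\nu$ are equal.

(b) Put $r = \alpha \sqrt{t}$ and $x = \alpha t + 2 \sqrt{t} \cos\theta$. Then $1 + \alpha x = \abs{1 + r e^{i \theta}}^2$, which gives the positivity, and the integral becomes
\[
I(r) = \frac{1}{\pi} \int_0^\pi \frac{1 - \cos 2\theta}{1 + 2 r \cos\theta + r^2} \,d\theta.
\]
For $\abs{r} < 1$, the Poisson kernel expansion
\[
\frac{1 - r^2}{1 + 2r\cos\theta + r^2} = 1 + 2 \sum_{n \geq 1} (-r)^n \cos n\theta
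\]
gives $I(r) = 1$. For $r = \pm 1$ the integrand is $1 \mp \cos\theta$, and again $I(r) = 1$. For $\abs{r} > 1$, we have $I(r) = r^{-2} I(1/r) = r^{-2}$.
\end{proof}

\section{Almost uniqueness and the time bound}
\label{Section:Uniqueness}

\subsection{Algebraic framework}

We use the definitions and standing conventions of \cite{An11}.

\begin{Defn}
An \emph{algebraic two-state free Brownian motion} on $[0,T]$ is a family of self-adjoint elements $X(t)$, $0 \leq t \leq T$, with $X(0) = 0$ and the following properties. Increments over disjoint intervals are two-state free, the distributions of $X(t) - X(s)$ under $\phi$ and $\psi$ depend only on $t-s$, and
\[
R^{\phi,\psi}_{X(t)}(z) = t z^2.
\]
The process \emph{has parameter $\alpha$} if in addition $R^\psi_{X(t)}(z) = \alpha t z + t z^2$ for all $t$.
\end{Defn}

\subsection{Analytic framework}

The word ``algebraic'' is omitted when $\mc{A}$ is a von Neumann algebra generated by the process, $\phi$ is faithful and normal, and $\psi$ is normal. This is our setting unless stated otherwise.

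\begin{Thm}[Anshelevich]
\label{Thm:Main}
Let $T > 0$.
\begin{enumerate}
\item
Every two-state free Brownian motion on $[0,T]$ has a parameter $\alpha \in \mf{R}$, and $\alpha^2 T \leq 1$.
\item
If $\alpha^2 T \leq 1$, a two-state free Brownian motion on $[0,T]$ with parameter $\alpha$ exists, and is unique up to an isomorphism preserving the process and both states. The state $\psi$ is a faithful trace, and $\phi = \psi$ if and only if $\alpha = 0$.
\end{enumerate}
In particular, only the free Brownian motion exists for all time.
\end{Thm}

Part (a) is the combination of Propositions~\ref{Prop:Semicircular} and \ref{Prop:Time}.

\begin{Notation}
\label{Notation:Variations}
For a fixed $t \in (0,T]$, write $r_k^\phi = R_k^{\phi,\psi}(X(t))$, $r_k^\psi = R_k^\psi(X(t))$, and
\[
X_{i,N} = X\Bigl(\frac{i}{N} t\Bigr) - X\Bigl(\frac{i-1}{N} t\Bigr), \qquad V_{k,N} = \sum_{i=1}^N X_{i,N}^k.
\]
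\end{Notation}

Let $\omega$ be either state. The cumulants of the $N$ increments are equal and add up to those of $X(t)$, so \eqref{Cumulants} gives $\omega[X_{i,N}^k] = r_k^\omega / N + O(N^{-2})$. By \eqref{Product}, the summands of $V_{k,N}$ are uncorrelated. Therefore, as $N \to \infty$,
\begin{equation}
\label{Variations}
\omega[V_{k,N}] \to r_k^\omega, \qquad \omega[V_{k,N}^2] - \omega[V_{k,N}]^2 \to r_{2k}^\omega.
\end{equation}

\begin{Prop}
\label{Prop:Semicircular}
For a two-state free Brownian motion, the $\psi$-distribution of $X(t)$ is semicircular with variance $t$.
\end{Prop}

\begin{proof}
We must show that $r_k^\psi = r_k^\phi$ for $k \geq 2$. Let $A_N = V_{k,N} - r_k^\phi$. Since $r_{2k}^\phi = 0$, \eqref{Variations} shows that
\[
\phi[A_N^2] \to 0, \qquad c = \sup_N \psi[A_N^2] < \infty, \qquad \psi[A_N] \to r_k^\psi - r_k^\phi.
\]
As no bound on $\norm{A_N}$ is given, we truncate. Fix $K > 0$ and let $H_N = \min(\abs{A_N}, K)$. Then $\phi[H_N] \to 0$. Since $\phi$ is normal and faithful, the only weak$^\ast$ cluster point of this bounded positive sequence is $0$. Since $\psi$ is normal, $\psi[H_N] \to 0$. Now $\abs{A_N} \leq H_N + A_N^2/K$ gives $\vert r_k^\psi - r_k^\phi \vert \leq c/K$, and $K$ is arbitrary.
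\end{proof}

The next step does not use normality.

\begin{Prop}
\label{Prop:Time}
Let $\set{X(t)}$ be an algebraic two-state free Brownian motion on $[0,T]$ in a $C^\ast$-algebra on which $\phi$ is faithful. If each $X(t)$ is semicircular with variance $t$ under $\psi$, then the process has a parameter $\alpha$, and $\alpha^2 T \leq 1$.
\end{Prop}

\begin{proof}
Let $m(t) = \psi[X(t)]$. Suppose that $m(t)^2 > t$ for some $0 < t < T$, and apply Lemma~\ref{Lemma:One-variable} to $X(t)$, with $\alpha = m(t)/t$. The point $x_0 = -1/\alpha$ lies outside the support of $\nu$. It is an atom of $\mu$, because
\[
\mu(\mf{R} \setminus \set{x_0}) = \int \frac{d\nu(x)}{1 + \alpha x} = \frac{1}{\alpha^2 t} < 1.
\]
Take a continuous $f \geq 0$ vanishing on the support of $\nu$, with $f(x_0) = 1$. Then $A = f(X(t))$ satisfies $\psi[A^2] = 0$ and $\phi[A] > 0$. It is two-state free from $Z = X(T) - X(t)$, so by \eqref{Sandwich} and \eqref{Product},
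\[
\phi[Z A^2 Z] = (T-t) \psi[A^2] = 0, \qquad \phi[A Z^2] = (T-t) \phi[A] > 0.
\]
By faithfulness the first relation forces $AZ = 0$, which contradicts the second.

Thus $m(t)^2 \leq t$ for all $t < T$. By stationarity $m$ is additive, and this bound makes it continuous. Hence $m(t) = \alpha t$ on $[0,T]$ for a constant $\alpha$, and $\alpha^2 t \leq 1$ for all $t < T$.
\end{proof}

\section{Existence proof}
\label{Section:Existence}

\begin{Remark}[Construction]
Assume that $\alpha^2 T \leq 1$. Let $(\mc{A}, \psi)$ be the tracial von Neumann algebra of the free Brownian motion $\set{S(t) : 0 \leq t \leq T}$, and set
\[
X(t) = S(t) + \alpha t, \qquad C = 1 + \alpha X(T).
\]
The drift changes only the first-order free cumulants. Let $\nu$ be the $\psi$-distribution of $X(T)$. By Lemma~\ref{Lemma:One-variable}(b) and the faithfulness of $\psi$, we have $C \geq 0$. Define
\begin{equation}
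\label{State}
\phi[A] = \lim_{\varepsilon \downarrow 0} \psi\bigl[(C + \varepsilon)^{-1} A\bigr].
\end{equation}
(The limit is needed only if $\alpha^2 T = 1$, when $C^{-1}$ is unbounded.) Since $\psi$ is a faithful normal trace, the functionals on the right are positive, faithful and normal, and they increase as $\varepsilon \downarrow 0$. By Lemma~\ref{Lemma:One-variable}(b), their values at $1$ tend to $1$. So they converge in norm, and $\phi$ is a faithful normal state. The $\phi$-distribution of $X(T)$ is $(1 + \alpha x)^{-1} d\nu(x)$, so by Lemma~\ref{Lemma:One-variable}(a),
\begin{equation}
\label{Endpoint}
R^{\phi,\psi}_{X(T)}(z) = T z^2.
\end{equation}
\end{Remark}

Let $\mc{C} = C^\ast(1, X(T))$, and let $\mc{B}$ be the unital algebra generated by the bridge
\[
B(t) = X(t) - \frac{t}{T} X(T) = S(t) - \frac{t}{T} S(T), \qquad 0 \leq t \leq T.
\]
The next lemma is the observation of \cite{FNS}, applied to these two algebras.

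\begin{Lemma}
\label{Lemma:Bridge}
The algebras $\mc{B}$ and $\mc{C}$ are two-state free, and $\phi = \psi$ on $\mc{B}$.
\end{Lemma}

\begin{proof}
The $\psi$-covariance of $B(t)$ and $X(T)$ is $t - \frac{t}{T} T = 0$, and the process has no higher free cumulants. So $\mc{B}$ and $\mc{C}$ are free.

Let $w = a_1 \cdots a_n$ be an alternating product of $\psi$-centered elements of $\mc{B}$ and $\mc{C}$, with at least one factor from $\mc{B}$, and let $g \in \mc{C}$. Absorbing $a_1$ into $g$ if it comes from $\mc{C}$, write $gw = g'w'$, where $g' \in \mc{C}$ and $w'$ is such a product beginning in $\mc{B}$. By freeness,
\[
\psi[gw] = \psi\bigl[(g' - \psi[g']) w'\bigr] + \psi[g'] \psi[w'] = 0.
\]
Taking $g = (C + \varepsilon)^{-1}$, we get $\phi[w] = 0$. For $n = 1$, this says that $\phi = \psi$ on $\mc{B}$. For $n \geq 2$, both sides of the second identity in \eqref{Independence} are therefore zero.
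\end{proof}

\begin{Prop}
\label{Prop:Existence}
In $(\mc{A}, \phi, \psi)$, the process $\set{X(t)}$ is a two-state free Brownian motion with parameter $\alpha$.
\end{Prop}

\begin{proof}
Compare $R^{\phi,\psi}$ and $R^\psi$ on a tuple of length at least two, with entries among $X(T)$ and the $B(t)$. If the tuple is mixed, both vanish by Lemma~\ref{Lemma:Bridge}. If all entries are in $\mc{B}$, they agree because $\phi = \psi$ there. If all entries are $X(T)$, they agree by \eqref{Endpoint}. Since $X(t) = B(t) + \frac{t}{T} X(T)$, multilinearity gives
\[
R^{\phi,\psi}(X(t_1), \ldots, X(t_n)) = R^\psi(X(t_1), \ldots, X(t_n)) =
\begin{cases}
\min(t_1, t_2), & n = 2, \\
0, & n > 2.
\end{cases}
\]
Also $\psi[X(t)] = \alpha t$ and $\phi[X(t)] = \psi[B(t)] + \frac{t}{T} \phi[X(T)] = 0$. Thus increments over disjoint intervals have no mixed cumulants of either kind, and an increment of length $h$ has $R^{\phi,\psi}(z) = h z^2$ and $R^\psi(z) = \alpha h z + h z^2$.
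\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(b)]
Existence is Proposition~\ref{Prop:Existence}. In that realization $\psi$ is a faithful trace. If $\alpha = 0$ then $C = 1$ and $\phi = \psi$; otherwise the states differ on $X(T)$.

For uniqueness, note that $\alpha$ determines all joint cumulants of the process, and so its joint moments under both states. The GNS representation of a faithful normal state is faithful and normal. Hence equality of the $\phi$-moments of two realizations yields an isomorphism of von Neumann algebras which preserves the process and $\phi$. It preserves $\psi$ on polynomials in the process, and so everywhere by normality.
\end{proof}

\section{$C^\ast$-algebra setting}
\label{Section:Cstar}

In \cite{An11}, the existence of a parameter in the $C^\ast$-setting is proved assuming that the $\psi$-free cumulants are non-negative and that the variations converge in norm to the Brownian values. Neither assumption is needed.

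\begin{Thm}
\label{Thm:Cstar}
Let $\phi, \psi$ be states on a unital $C^\ast$-algebra, with $\phi$ faithful. Every algebraic two-state free Brownian motion on $[0,T]$ in this algebra has a parameter $\alpha$, and $\alpha^2 T \leq 1$.
\end{Thm}

We keep Notation~\ref{Notation:Variations}; the limits \eqref{Variations} were obtained algebraically and remain valid. Normality is replaced by the following estimate. For a single tracial state, norm convergence of the variations was proved by moment estimates in \cite{An02}.

\begin{Lemma}
\label{Lemma:Cauchy}
$\norm{V_{2,N} - V_{2,2N}} = O(N^{-1/2})$.
\end{Lemma}

\begin{proof}
Let $Y_i = X_{i,2N}$, and let $i \mapsto i'$ exchange $2l-1$ and $2l$ for each $l$. Then
\[
D = V_{2,N} - V_{2,2N} = \sum_{i=1}^{2N} Y_i Y_{i'}, \qquad
\phi[D^n] = \sum_{i_1, \ldots, i_n} \phi\bigl[Y_{i_1} Y_{i_1'} \cdots Y_{i_n} Y_{i_n'}\bigr].
\]
By the standard bound $\vert R^\psi_k(X) \vert \leq (16 \norm{X})^k$ (see \cite[Section~2]{An02}), there is a $K$ with $\abs{r_k^\omega} \leq K^k$ for all $k$ and both states. Expand each term using \eqref{Cumulants}, and fix $\pi \in \NC(2n)$. It contributes only for index sequences $(i_1, i_1', \ldots, i_n, i_n')$ which are constant on its blocks, each time at most $K^{2n} (2N)^{-\abs{\pi}}$ in absolute value.

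Suppose such a sequence exists. Since $i' \neq i$, the positions $2j-1$ and $2j$ lie in different blocks. These blocks do not cross, so either $2j$ is the first element of its block, or $2j-1$ is the last element of its block. One of the two alternatives holds for at least $n/2$ values of $j$. If it is the first, choose the indices of the blocks by reading the positions from left to right: a block starting at $2j$ has its index dictated by position $2j-1$. If it is the second, read from right to left. Either way there are at most $(2N)^{\abs{\pi} - n/2}$ sequences.

As $\abs{\NC(2n)} \leq 4^{2n}$, we obtain $\abs{\phi[D^n]} \leq (4K)^{2n} (2N)^{-n/2}$. Since $D$ is self-adjoint and $\phi$ is faithful,
\[
\norm{D} = \lim_{n \to \infty} \phi[D^{2n}]^{1/(2n)} \leq 16 K^2 (2N)^{-1/2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Cstar}]
By the lemma, $V_{2,N}$ has a norm limit $V$ as $N$ runs through the powers of $2$. Applying \eqref{Variations} to $\phi$ gives $\phi[(V-t)^2] = 0$, so $V = t$. Applying it to $\psi$ now gives $r_2^\psi = t$ and $r_4^\psi = 0$. For $k \geq 3$, the Cauchy--Schwarz inequality
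\[
\bigl(N \psi[X_{1,N}^k]\bigr)^2 \leq N \psi[X_{1,N}^4] \cdot N \psi[X_{1,N}^{2k-4}]
\]
yields in the limit $(r_k^\psi)^2 \leq r_4^\psi r_{2k-4}^\psi = 0$. So $X(t)$ is semicircular with variance $t$ under $\psi$, and Proposition~\ref{Prop:Time} applies.
\end{proof}

\begin{thebibliography}{VDN92}

\bibitem[Ans02]{An02}
M.~Anshelevich, \emph{Free stochastic measures via noncrossing partitions II}, Pacific J. Math. \textbf{207} (2002), 13--30; arXiv:math/0102062.

\bibitem[Ans11]{An11}
M.~Anshelevich, \emph{Two-state free Brownian motions}, J. Funct. Anal. \textbf{260} (2011), 541--565; arXiv:1006.1132.

\bibitem[Ans13]{An13}
M.~Anshelevich, \emph{Generators of some non-commutative stochastic processes}, Probab. Theory Related Fields \textbf{157} (2013), 777--815; arXiv:1104.1381.

\bibitem[Ans15]{An15}
M.~Anshelevich, \emph{Free evolution on algebras with two states, II}, Pacific J. Math. \textbf{276} (2015), 257--280.

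\bibitem[BLS96]{BLS}
M.~Bo\.zejko, M.~Leinert, and R.~Speicher, \emph{Convolution and limit theorems for conditionally free random variables}, Pacific J. Math. \textbf{175} (1996), 357--388.

\bibitem[CLS26]{CLS}
A.~Celestino, F.~Lehner, and K.~Szpojankowski, \emph{Polynomials in $c$-free random variables with applications to free denoising}, arXiv:2603.21372.

\bibitem[FNS24]{FNS}
M.~F\'evrier, A.~Nica, and K.~Szpojankowski, \emph{Free denoising via overlap measures and c-freeness techniques}, arXiv:2412.20792.

\bibitem[Ric06]{Ri}
\'E.~Ricard, \emph{The von Neumann algebra generated by $t$-gaussians}, Ann. Inst. Fourier (Grenoble) \textbf{56} (2006), 475--498; arXiv:math/0601557.

\bibitem[VDN92]{VDN}
D.~V. Voiculescu, K.~J. Dykema, and A.~Nica, \emph{Free random variables}, CRM Monograph Series, vol.~1, Amer. Math. Soc., Providence, RI, 1992.

\end{thebibliography}

\end{document}
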